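\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\<{\langle}
\def\>{\rangle}
\def\proof{\noindent{\it Proof: }}
\def\qed{\unskip\nobreak\hskip5pt\hbox{\vrule width4pt height6pt depth1.5pt}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spa}{span}

\begin{document}

\title{Isometric immersions of products and the Hilbert--Efimov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
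\maketitle

\begin{abstract}{\small
We show that a product of $k$ complete surfaces with curvature bounded above by a negative constant has no real analytic isometric immersion into $\R^{4k-1}$, and no smooth one if $k=2$. This is sharp. The proof recovers immersions of the factors from an immersion of their product, without extrinsic assumptions.}
\end{abstract}

Can the factors of a Riemannian product share normal directions, so that the product fits in a smaller Euclidean space than the factors do side by side? Moore \cite{M1} proved that $k$ nonflat factors require codimension at least $k$. If the codimension is $k$ and no factor has a flat open subset, then the immersion is a product of hypersurfaces. He later treated higher codimension under an assumption on type numbers \cite{M2}; see \cite{GM} for his conjecture on the general case. Dajczer and Vlachos \cite{DV} obtained a splitting from bounds on the $s$-nullities. Some such assumption is needed for a splitting, because of compositions.

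In this paper we allow compositions, and ask only for immersions of the factors. We prove that if a product of $k$ nowhere flat manifolds is immersed with codimension $p<2k$, then at least $2k-p$ of them are isometric to Euclidean hypersurfaces. For smooth immersions this holds locally on an open dense subset. For real analytic immersions of simply connected manifolds it holds \emph{globally}. Thus the least codimension is additive for any number of such factors of codimension at most two.

Our main application concerns Hilbert's theorem that the hyperbolic plane $\Hy^2$ has no isometric immersion into $\R^3$, and its extension by Efimov \cite{E}. Every bounded domain of the polydisc $\Hy^2\times\cdots\times\Hy^2$ with $k$ factors has an analytic isometric immersion into $\R^{3k}$. The theorems of Moore and Hilbert together show that the whole polydisc needs one more dimension. We show that it needs $k$ more: \emph{the least dimension for an analytic isometric immersion of the polydisc is $4k$}. The upper bound comes from the recent embedding of $\Hy^2$ into $\R^4$ by Guimar\~aes \cite{G}. For $\Hy^2\times\Hy^2$ we obtain the same answer for smooth immersions.

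The excluded dimension $4k-1$ is $2n-1$, where $n$ is the dimension of the manifold. This is also the dimension in the classical conjecture that $\Hy^n$ has no isometric immersion into $\R^{2n-1}$; see \cite{DOV} and \cite{G}. A proof of that conjecture is proposed in the preprint \cite{M5}, which we do not use. We show that the analytic problem for any product of hyperbolic spaces reduces to the one for its factors.

\section{Preliminaries}

Manifolds are connected, smooth means $C^\infty$, and analytic means real analytic. We consider Riemannian products
$$
M^n=M_1^{n_1}\times\cdots\times M_k^{n_k}
$$
in which every factor is assigned one of two types, and with it an integer $m_i$:
\begin{itemize}
\item[(a)] the curvature tensor of $M_i$ vanishes at no point, and $m_i=1$;
\item[(b)] $M_i$ has constant negative curvature, $n_i\ge2$, and $m_i=n_i-1$.
\end{itemize}
We regard $TM_i$ as a parallel distribution on $M^n$. The slices of a product are totally geodesic. Hence the restriction to a slice of an isometric immersion $f\colon M^n\to\R^{n+p}$ has as second fundamental form the restriction of the second fundamental form $\alpha$ of $f$.

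Let $P$ be a subbundle of the normal bundle of $f$. We write $\alpha=\alpha_P+\gamma$, where $\gamma$ has values in $P^\perp$, and define $\psi_X\colon P\to P^\perp$ by $\psi_X\eta=(\nabla^\perp_X\eta)_{P^\perp}$. With the induced connections on $P$ and $P^\perp$, the Codazzi equation says that
\begin{equation}\label{cod1}
(\nabla_X\alpha_P)(Y,Z)-\psi_X^*\gamma(Y,Z)
\end{equation}
and
\begin{equation}\label{cod2}
(\nabla_X\gamma)(Y,Z)+\psi_X\alpha_P(Y,Z)
\end{equation}
are symmetric in $X,Y,Z$. If $A_\eta$ is the shape operator of $\eta\in P$, the Ricci equation gives
\begin{equation}\label{ric}
(\nabla_X\psi)_Y\eta-(\nabla_Y\psi)_X\eta=\gamma(X,A_\eta Y)-\gamma(A_\eta X,Y).
\end{equation}

We use two facts from linear algebra. The first is the basis of Moore's theory of flat bilinear forms \cite{M4}. Let $B_x$ be linear maps that depend linearly on $x$. If $B_x$ has the largest rank in the family, then
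\begin{equation}\label{reg}
B_y(\ker B_x)\subset\im B_x\quad\text{for all } y.
\end{equation}
Indeed, any $z\in\ker B_x$ extends to a smooth curve with $B_{x+ty}z(t)=0$, and we differentiate at $t=0$.

For the second, let $s_j(H)$ be the $j$-th elementary symmetric function of the eigenvalues of a symmetric endomorphism $H$, and set
$$
\Theta_\ell(H)=\sum_{j=0}^\ell(-1)^js_{\ell-j}(H)H^j.
$$
This is a polynomial in the entries of $H$. If $H\geq0$ has rank $\ell$, then $s_\ell(H)>0$, and diagonalizing $H$ shows that
\begin{equation}\label{theta}
\Theta_\ell(H)=s_\ell(H)\cdot(\text{orthogonal projection onto }\ker H).
\end{equation}

The \emph{curvature tensor} of a symmetric bilinear form $\beta\colon V\times V\to W$ between Euclidean vector spaces is
$$
R(x,y,z,w)=\<\beta(x,w),\beta(y,z)\>-\<\beta(x,z),\beta(y,w)\>.
$$
The following result is due to Cartan; see \cite{M3}.

\begin{proposition}\label{cartan}
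If $\dim W=\dim V-1$ and $R$ has constant negative sectional curvature, then $\beta$ is diagonal in some orthonormal basis of $V$.
\end{proposition}

The next results enter only in the applications. They are proved in \cite{E}, \cite{G} and \cite{DOV}, respectively.

\begin{proposition}\label{known}
\begin{itemize}
\item[(i)] No complete surface with curvature bounded above by a negative constant has a smooth isometric immersion into $\R^3$.
\item[(ii)] There is a proper analytic isometric embedding of $\Hy^2$ into $\R^4$. For $n\ge2$ there is a smooth isometric immersion of $\Hy^n$ into $\R^{2n}$ with bounded second fundamental form.
\item[(iii)] For $n\ge2$ there is no smooth isometric immersion of $\Hy^n$ into $\R^{2n-1}$ with bounded second fundamental form.
\end{itemize}
\end{proposition}

\section{The main lemma}

Let $\beta\colon V\times V\to W$ be as above, and let $V=V_1\oplus V_2$ be an orthogonal splitting, possibly with $V_2=0$. We write $x_i=\pi_ix$ for the components of $x$, and assume that the curvature tensor is that of a product:
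\begin{equation}\label{prod}
R(x,y,z,w)=R(x_1,y_1,z_1,w_1)+R(x_2,y_2,z_2,w_2).
\end{equation}
In particular,
\begin{equation}\label{swap}
\<\beta(y,z),\beta(u,w)\>=\<\beta(y,w),\beta(u,z)\>
\end{equation}
for $y\in V_1$, $u\in V_2$ and $z,w\in V$. We also assume that either
\begin{itemize}
\item[(a)] $R\neq0$ on $V_1$, and then we set $m=1$, or
\item[(b)] $\dim V_1\ge 2$ and $R$ has constant sectional curvature $K<0$ on $V_1$, and then we set $m=\dim V_1-1$.
\end{itemize}

Let $B_x=\beta(x,\cdot\,)\colon V\to W$ and
$$
r=\max_{x\in V}\rank B_x,\qquad r_i=\max_{x\in V}\rank B_x|_{V_i}.
$$
We call $x\in V$ \emph{generic} if each of the maps $B_x$, $B_x|_{V_2}$, $B_{x_1}$ and $B_{x_1}|_{V_2}$ has the largest rank that it attains as $x$ varies. Generic vectors form a nonempty Zariski open set. For generic $x$, the subspace
$$
E(x_1)=\pi_1(\ker B_{x_1})\subset V_1
$$
has dimension independent of $x$, and
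\begin{equation}\label{count}
\codim_{V_1}\pi_1(\ker B_x)=r-r_2.
\end{equation}
Finally, we set
$$
P=\spa\{\beta(y,z): y\in V_1,\ z\in\ker B_x,\ x\text{ generic}\}
$$
and decompose $\beta=\beta_P+\gamma$ according to $W=P\oplus P^\perp$. For $\eta\in P$ we define $A_\eta$ by $\<A_\eta x,y\>=\<\beta(x,y),\eta\>$.

\begin{lemma}\label{main}
We have $r\geq r_2+m$. If equality holds, then $\dim P=m$ and:
\begin{itemize}
\item[(i)] $\beta_P(V_2,V)=0$, the vectors in $\beta_P(V_1,V_1)$ span $P$, and $\beta_P$ has the same curvature tensor as $\beta$ on $V_1$.
\item[(ii)] If $x$ is generic, then $\pi_1(\ker B_x)=E(x_1)$ and
$$
\gamma(y,z)=\gamma(x_2,z)=0\quad\text{for all } y\in V_1,\ z\in\ker B_x.
$$
The subspaces $E(x_1)$, for $x$ generic, span $V_1$.
\item[(iii)] The operators $A_\eta$, $\eta\in P$, commute, and $\rank A_\eta\geq2$ if $\eta\ne0$.
\item[(iv)] If $S$ is a symmetric trilinear form on $V_1$ and every $S(y,\cdot,\cdot)$ equals $\<A_\eta\,\cdot,\cdot\>$ for some $\eta\in P$, then $S=0$.
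\item[(v)] The conditions $r_1\leq m$, $\beta(V_1,V_2)=0$ and $\gamma(V_1,V)=0$ are equivalent.
\end{itemize}
\end{lemma}

\proof Let $x$ be generic and $z\in\ker B_x$. By (\ref{reg}) we have $\beta(x_1,z)\in\im B_x$. On the other hand, (\ref{prod}) gives
$$
\<\beta(x,w),\beta(x_1,z)\>=R(x,x_1,z,w)=0
$$
for all $w\in V$. Therefore
\begin{equation}\label{both}
\beta(x_1,z)=\beta(x_2,z)=0,
\end{equation}
and hence $\pi_1(\ker B_x)\subset E(x_1)$.

We claim that
\begin{equation}\label{E}
\codim_{V_1}E(x_1)\geq m.
\end{equation}
In case (a), observe that $R(x_1,y,z,w)=0$ for $y\in V_1$ and $z,w\in\ker B_{x_1}$. If $E(x_1)=V_1$ for generic $x$, this forces $R=0$ on $V_1$, a contradiction. In case (b) we follow Cartan and enlarge the target. For $y\in V_1$ define $\hat B_y\colon V\to W\oplus\R$ by
$$
\hat B_yz=\big(\beta(y,z),\sqrt{-K}\,\<y,z\>\big).
$$
Then $\<\hat B_{y'}w,\hat B_yz\>=\<\hat B_{y'}z,\hat B_yw\>$ for $y,y'\in V_1$ and $z,w\in V$. Choose a generic $x$ for which $\hat B_{x_1}$ has maximal rank. If $z\in\ker B_{x_1}$ is orthogonal to $x_1$, then $\hat B_{x_1}z=0$. Thus $\hat B_yz$ is orthogonal to $\im\hat B_{x_1}$, and it vanishes by (\ref{reg}). As $y\in V_1$ is arbitrary, we get $z_1=0$. So $\dim E(x_1)\leq1$, which proves the claim.

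Now $r\geq r_2+m$ follows from (\ref{count}) and (\ref{E}). From here on we assume equality. Then
\begin{equation}\label{equal}
\pi_1(\ker B_x)=E(x_1)
\end{equation}
for every generic $x$, and this subspace has codimension $m$.

The key point is that the right hand side of (\ref{equal}) does not involve $x_2$. We use this to prove that
\begin{equation}\label{pure}
\beta_P(V_2,V)=0.
\end{equation}
Fix a generic $x$, a vector $z\in\ker B_x$ and $y\in V_1$. For a dense set of $u\in V_2$ the vector $x_1+u$ is generic. For such $u$, by (\ref{equal}) there is $z'\in\ker B_{x_1+u}$ with $z'_1=z_1$. By (\ref{both}) the vector $v=z-z'$ lies in $V_2\cap\ker B_{x_1}$. As in the main lemma of \cite{DV}, this implies $\beta(y,v)=0$. In fact, $\beta(y,v)\in B_{x_1}(V_2)$ by (\ref{reg}), whereas
$$
\<\beta(x_1,w),\beta(y,v)\>=R(x_1,y,v,w)=0
$$
for all $w$. We conclude from (\ref{swap}) and (\ref{both}) that
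$$
\<\beta(y,z),\beta(u,w)\>=\<\beta(y,z'),\beta(u,w)\>=\<\beta(y,w),\beta(u,z')\>=0
$$
for all $w\in V$. This gives (\ref{pure}).

By the definition of $P$ and (\ref{pure}), we have $\beta(y,z)=\beta_P(y,z_1)$ for $y\in V_1$ and $z\in\ker B_x$. Hence $\beta_P(V_1,V_1)$ spans $P$ and $\gamma(y,z)=0$. Also $\gamma(x_2,z)=0$ and
\begin{equation}\label{ker}
\beta_P(x_1,E(x_1))=0
\end{equation}
by (\ref{both}). Let $T$ be the span of the subspaces $E(x_1)$ for $x$ generic, and let $R_P$ be the curvature tensor of $\beta_P$. The curvature tensor of $\gamma$ is $R-R_P$. Thus, for $y,y',w\in V_1$ and $z\in\ker B_x$,
$$
(R-R_P)(y,y',z_1,w)=(R-R_P)(y,y',z,w)=0.
$$
In other words,
\begin{equation}\label{RT}
R=R_P\ \text{ on } V_1\text{ whenever one argument belongs to } T.
\end{equation}

Consider case (a). Since $T$ has codimension at most one, (\ref{RT}) gives $R=R_P$ on $V_1$. In particular $\beta_P\ne0$. By (\ref{ker}), all the maps $\beta_P(y,\cdot\,)$ have rank at most one. So $\beta_P(y,y)$ and $\beta_P(y',y')$ are multiples of $\beta_P(y,y')$ for the dense set of pairs where the latter is nonzero. It follows that $P$ is spanned by one unit vector $\eta$, and $\rank A_\eta\geq2$ because $R_P\ne0$. By (\ref{ker}) we have $E(x_1)=(A_\eta x_1)^\perp$ whenever $A_\eta x_1\neq0$, and therefore $T=V_1$.

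Consider case (b). Taking limits in (\ref{ker}), we find for each $y\in V_1$ a unit vector $z\in T$ with $\beta_P(y,z)=0$. We now use Otsuki's argument \cite{O}. Let $e\in V_1$ minimize the length of $q=\beta_P(e,e)$ among unit vectors. The first and second variations give
$$
\<q,\beta_P(e,y)\>=0,\qquad \<q,\beta_P(y,y)\>+2\|\beta_P(e,y)\|^2\geq\|q\|^2
$$
for unit vectors $y\in V_1$ orthogonal to $e$. Take a unit vector $z\in T$ with $\beta_P(e,z)=0$. If $q\neq0$, then $z\perp e$, and (\ref{RT}) yields $K=\<q,\beta_P(z,z)\>>0$, which is false. Hence $q=0$. Then $R(e,z,z,e)=0$, and so $e=\pm z\in T$. By (\ref{RT}) again,
$$
\|\beta_P(e,y)\|^2=-K\|y\|^2\quad\text{for } y\in V_1,\ y\perp e.
$$
Thus $\beta_P(e,\cdot\,)$ has rank $m$. Given $y\in V_1$, for small $t$ the kernel of $\beta_P(e+ty,\cdot\,)$ in $V_1$ is therefore a line contained in $T$. It is spanned by a smooth curve $z(t)$ with $z(0)=e$. Differentiating twice at $t=0$, we obtain
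$$
\beta_P(e,y+z'(0))=0,\qquad 2\beta_P(y,z'(0))+\beta_P(e,z''(0))=0.
$$
The first equation says that $y+z'(0)\in\R e$, and hence $T=V_1$. The second then says that $\beta_P(y,y)\in\beta_P(e,V_1)$, and hence $P=\beta_P(e,V_1)$ has dimension $m$. If $0\neq\eta\in P$, then $A_\eta e\ne0$ and $\<A_\eta e,e\>=0$, so $\rank A_\eta\geq2$. These operators commute by (\ref{RT}) and Proposition \ref{cartan}. This proves (i)--(iii) in both cases.

For (iv), take an orthonormal basis $\{e_a\}$ of $V_1$ that diagonalizes all the $A_\eta$. Then $S(e_a,e_b,e_c)=0$ unless $a=b=c$. So $S(e_a,\cdot,\cdot)$ has rank at most one, and it vanishes by (iii).

For (v), the third condition implies the other two by (i). The second implies the third by (ii), since it gives $\gamma(y,z_1)=\gamma(y,z)=0$. Suppose that $r_1\leq m$. For generic $x$, the subspace $V_1\cap\ker B_x$ of $E(x_1)$ has codimension at most $m$ in $V_1$, so it equals $E(x_1)$. Letting $x_2$ vary in (ii), we get $\gamma(V,E(x_1))=0$, and the third condition follows.\qed

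\section{The results}

We first pass from the lemma to immersions of a factor. Let $f$ be an isometric immersion of $M_1\times M_2$ into a Euclidean space, where $M_1$ is of type (a) or (b) and $M_2$ is arbitrary, possibly a point. By the Gauss equation, Lemma \ref{main} applies to $\alpha$ at every point. The ranks $r,r_1,r_2$ become lower semicontinuous functions. We say that $M_1$ is \emph{tight} at a point if $r=r_2+m_1$ there. At such a point we have the subspace $P$ and the tensor
$$
Q(X,Y,Z,W)=\<\alpha_P(X,Y),\alpha_P(Z,W)\>,\qquad X,Y,Z,W\in TM_1.
$$

\begin{proposition}\label{factor}
Let $\U\subset M_1\times M_2$ be an open subset on which $r$ is constant and $M_1$ is tight.
\begin{itemize}
\item[(i)] $P$ is a smooth bundle over $\U$, and $Q(b,y)$ is locally constant in $y\in M_2$. If $f$ is analytic, then $Q(b,y)=Q(b,y')$ for all $(b,y),(b,y')\in\U$.
\item[(ii)] If $(b,y)\in\U$, then a neighborhood of $b$ has an isometric immersion into $\R^{n_1+m_1}$.
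\item[(iii)] If $M_1$ is simply connected, $\U$ projects onto $M_1$ and $Q(b,y)$ does not depend on $y$, then $M_1$ has an isometric immersion into $\R^{n_1+m_1}$. It is analytic if $f$ is, and its second fundamental form is bounded if that of $f$ is.
\end{itemize}
\end{proposition}

\proof Let $\ell$ be the value of $r$ on $\U$. At each point of $M_1\times M_2$ define an endomorphism of the normal space by
$$
G=\int_{\|x\|=1}\sum_aB_{e_a}\Theta_\ell(B_x^*B_x)B_{e_a}^*\,dx,
$$
where $\{e_a\}$ is an orthonormal basis of $TM_1$. It is a polynomial in $\alpha$. By (\ref{theta}), on $\U$ it is positive semidefinite with image $P$. Hence $P$ is smooth, and analytic if $f$ is. Moreover, $\delta=s_{m_1}(G)$ is positive on $\U$, and there the projection onto $P$ is $I-\Theta_{m_1}(G)/\delta$. Consequently $\delta Q$ is the restriction to $\U$ of a tensor $\tilde Q$ on $M_1\times M_2$ that is a polynomial in $\alpha$.

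By part (i) of Lemma \ref{main}, the vector $(\nabla_X\alpha_P)(Y,Z)$ is zero if $Y$ or $Z$ is in $TM_2$. Let $x$ be generic, $z\in\ker B_x$ and $X,Y\in TM_1$. We use the symmetry of (\ref{cod1}) for the triples $(X,Y,z)$ and $(x_2,Y,z)$. All terms with $\gamma$ vanish by part (ii) of the lemma, and we are left with
$$
(\nabla_X\alpha_P)(Y,z_1)=(\nabla_Y\alpha_P)(X,z_1),\qquad(\nabla_{x_2}\alpha_P)(Y,z_1)=0.
$$
Here $z_1$ is any vector of $E(x_1)$. We vary first $x_2$ and then $x_1$. It follows that $\alpha_P$ satisfies the Codazzi equation along $M_1$ and is parallel along $M_2$. In particular, $Q$ is locally constant in $y$. If $f$ is analytic, the analytic map $\tilde Q(b,\cdot\,)-\delta(b,\cdot\,)Q(b,y)$ vanishes near $y$, and thus on all of $M_2$. This proves (i).

On a slice $\U\cap(M_1\times\{y\})$, the form $\alpha_P$ satisfies the Gauss and Codazzi equations. Its shape operators commute, so the Ricci equation asks that the curvature $\Omega$ of $P$ vanish on the slice. This is clear if $m_1=1$. Otherwise $M_1$ has constant curvature, and the exterior derivative of the Codazzi equation is
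$$
\Omega(X,Y)\alpha_P(Z,W)+\Omega(Y,Z)\alpha_P(X,W)+\Omega(Z,X)\alpha_P(Y,W)=0.
$$
In an orthonormal basis that diagonalizes $\alpha_P$, this gives $\Omega(e_a,e_b)\alpha_P(e_c,e_c)=0$ for distinct $a,b,c$. So every $\eta$ in the image of $\Omega(e_a,e_b)$ satisfies $A_\eta e_c=0$ for $c\ne a,b$. Since no $A_\eta$ has rank one, this image has dimension at most one. Being skew-symmetric, $\Omega(e_a,e_b)$ is zero. The fundamental theorem of submanifolds now gives (ii), with normal bundle $P$ and second fundamental form $\alpha_P$.

Under the assumptions of (iii), the domains of these local immersions cover $M_1$. Where two of them overlap, they have the same tensor $Q$. Hence a unique isometry of their normal bundles matches their second fundamental forms. The difference $\omega$ of the normal connections makes $\omega_X\alpha_P(Y,Z)$ symmetric, so $\omega=0$ by part (iv) of Lemma \ref{main}. Thus the two immersions differ locally by a unique rigid motion. As $M_1$ is simply connected, any one of them can be continued to all of $M_1$. The last assertions are clear from the construction.\qed

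We now return to products $M^n=M_1\times\cdots\times M_k$ with all factors of type (a) or (b). We begin with the local result.

\begin{theorem}\label{local}
Let $f\colon M^n\to\R^{n+p}$ be a smooth isometric immersion. For each point $(b_1,\dots,b_k)$ in an open dense subset of $M^n$, there are at least $\sum_i(m_i+1)-p$ indices $i$ such that a neighborhood of $b_i$ has an isometric immersion into $\R^{n_i+m_i}$. In particular, if the factors are nowhere flat and $p<2k$, then at least $2k-p$ of them are hypersurfaces near that point.
\end{theorem}

\proof At a given point, take $x$ generic for all the splittings $TM_i\oplus TM_i^\perp$, and let $c_i$ be the codimension in $TM_i$ of the projection of $\ker B_x$. The kernel is contained in the sum of its projections, and hence
$$
p\geq r\geq c_1+\cdots+c_k.
$$
By (\ref{count}) and Lemma \ref{main} we have $c_i\geq m_i$, with equality exactly when $M_i$ is tight. So at least $\sum_i(m_i+1)-p$ factors are tight. The ranks that determine the $c_i$ are lower semicontinuous, and thus locally constant on an open dense subset. There Proposition \ref{factor} applies.\qed

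For analytic immersions no points have to be removed.

\begin{theorem}\label{analytic}
Let $f\colon M^n\to\R^{n+p}$ be an analytic isometric immersion of a product of simply connected factors. If $j$ of the factors $M_i$ have no analytic isometric immersion into $\R^{n_i+m_i}$, then
$$
p\geq m_1+\cdots+m_k+j.
$$
\end{theorem}

\proof We show that $r\geq m_1+\cdots+m_k+j$ at some point. By Lemma \ref{main}, passing to a slice that omits $M_i$ lowers $r$ by at least $m_i$. Hence we may discard the other factors and assume that $j=k$.

We argue by induction on $k$, the case $k=0$ being trivial. Write $M^n=M_1\times M'$ and $\rho=\sum_{i\geq2}(m_i+1)$, and suppose that $r\leq\rho+m_1$ everywhere. Let $\U$ be the open set where $r_2\geq\rho$ for this splitting. Lemma \ref{main} gives $r_2=\rho$ and $r=\rho+m_1$ on $\U$. So $r$ is constant and $M_1$ is tight there.

The induction hypothesis applies to the restriction of $f$ to \emph{every} slice $\{b\}\times M'$, and shows that this slice meets $\U$. Thus $\U$ projects onto $M_1$. By parts (i) and (iii) of Proposition \ref{factor}, the manifold $M_1$ has an analytic isometric immersion into $\R^{n_1+m_1}$. This is a contradiction.\qed

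\begin{corollary}\label{hilbert}
A product of $k$ complete surfaces with curvature bounded above by a negative constant has no analytic isometric immersion into $\R^{4k-1}$. The least dimension of a Euclidean space that admits an analytic isometric immersion of the product of $k$ hyperbolic planes is $4k$.
\end{corollary}

\proof Pass to the universal covers. By part (i) of Proposition \ref{known}, Theorem \ref{analytic} applies with $m_i=1$ and $j=k$, and gives $p\geq2k$. For hyperbolic planes, equality is attained by the product of $k$ copies of the embedding in part (ii) of that proposition.\qed

For factors of type (b), Theorem \ref{analytic} reads as follows.

\begin{corollary}
Let $n=n_1+\cdots+n_k$ with all $n_i\geq2$. If $\Hy^{n_1}\times\cdots\times\Hy^{n_k}$ has an analytic isometric immersion into $\R^{2n-s}$, then at least $s$ of the factors $\Hy^{n_i}$ have one into $\R^{2n_i-1}$.
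\end{corollary}

\begin{example}
{\em The universal cover of the pseudosphere in $\R^3$ is a horodisc of $\Hy^2$, and so it contains discs of every radius. The product $g$ of $k$ copies therefore immerses any bounded domain of the polydisc into $\R^{3k}$. Hence the $k$ further dimensions in Corollary \ref{hilbert} are due to a global obstruction.

Now split $\R^{3k}=\R^{k-1}\times\R^{2k+1}$ in general position, and wrap $\R^{k-1}$ isometrically around a product of circles in $\R^{2k-2}$. For $k\geq2$, composing with $g$ gives an immersion of codimension $2k-1$ that is not a product of immersions. So the immersions of the factors found above need not be factors of $f$.}
\end{example}

Analyticity was used only to compare $Q$ on different components of a slice of $\U$. For two factors we can do this for smooth immersions, by means of a unique continuation property. In the setting of Proposition \ref{factor}, let $\mu$ be the restriction of $\alpha$ to $TM_1\times TM_2$, and set
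$$
\Z=\{q\in\U:\ \mu=0\text{ and }\psi_W=0\text{ for all }W\in TM_2\text{ at }q\}.
$$

\begin{lemma}\label{uc}
Each component of a slice $\U\cap(M_1\times\{y\})$ is either contained in $\Z$ or disjoint from it. In the second case, the zeros of $\mu$ in that component lie in countably many submanifolds of codimension two.
\end{lemma}

\proof We work near a point of $\U$. Let $\I$ be the ideal of smooth functions generated by the components of $\mu$. Let $\J$ be generated by $\I$ and the components of $\psi_W$ for $W\in TM_2$. A tensor is said to lie in an ideal if its components do.

By part (ii) of Lemma \ref{main}, there are a local frame $\{Y_a\}$ of $TM_1$ and vector fields $X_a$ such that $B_{X_a}$ and $B_{X_a}|_{TM_2}$ have the constant ranks $r$ and $r_2$, and $Y_a\in\pi_1(\ker B_{X_a})$. Let $W_a\in TM_2$ be the solution of least norm of
$$
\alpha(X_a,W_a)=-\alpha(X_a,Y_a).
$$
It depends linearly on the right hand side, with smooth coefficients. The identity $\gamma(TM_1,\ker B_x)=0$ extends by continuity to all $x$ with $\rank B_x=r$. Therefore
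\begin{equation}\label{square}
\gamma(Y,Y_a)=-\mu(Y,W_a),\qquad Y\in TM_1.
\end{equation}
Since $\alpha_P(X_a,Y_a)=-\alpha_P(X_a,W_a)=0$, it follows that $\alpha(X_a,Y_a)$ lies in $\I$, and so does $W_a$. Using (\ref{square}) once more, we see that the restriction of $\gamma$ to $TM_1\times TM_1$ lies in $\I^2$.

Let $X,Y,Z\in TM_1$ and $W\in TM_2$. The symmetry of (\ref{cod2}) now gives
\begin{equation}\label{dmu}
(\nabla_X\gamma)(Y,W)\equiv\psi_W\alpha_P(X,Y)\pmod\I.
\end{equation}
Thus derivatives along $M_1$ map $\I$ into $\J$, and $\I^2$ into $\J^2$. Applying (\ref{cod2}) to $X,Y,Z$, we find that
$$
\psi_X\alpha_P(Y,Z)-\psi_Y\alpha_P(X,Z)
$$
lies in $\J^2$. By part (iv) of Lemma \ref{main}, this expression is the image of $\psi|_{TM_1}$ under an injective bundle map. Hence $\psi|_{TM_1}$ lies in $\J^2$, and $(\nabla_W\psi)_X$ lies in $\J$. The right hand side of (\ref{ric}) for the pair $X,W$ is $-\mu(A_\eta X,W)$. So $(\nabla_X\psi)_W$ also lies in $\J$.

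We have shown that $\J$ is preserved by derivatives along $M_1$. Its generators therefore solve a homogeneous linear system of ordinary differential equations along any curve in a slice. This gives the first assertion.

At a zero of $\mu$ outside $\Z$, there are local fields $W\in TM_2$ and $\xi\in P^\perp$ with $\eta=\psi_W^*\xi\ne0$. By (\ref{dmu}), the derivative at that point of the one-form $\<\mu(\,\cdot\,,W),\xi\>$ on the slice is $A_\eta$. It has rank at least two, and the second assertion follows from the implicit function theorem.\qed

\begin{theorem}\label{smooth}
Let $f\colon M^n\to\R^{n+p}$ be a smooth isometric immersion of a product of simply connected factors. If two of the factors $M_i$ have no smooth isometric immersion into $\R^{n_i+m_i}$, then
$$
p\geq m_1+\cdots+m_k+2.
$$
\end{theorem}

\proof As in Theorem \ref{analytic}, we may discard the other factors. We then suppose that $r\leq m_1+m_2+1$ on $M_1\times M_2$ and derive a contradiction. Consider the open sets
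$$
\U_1=\{r_2>m_2\},\qquad\U_2=\{r_1>m_1\}.
$$
By Lemma \ref{main}, on $\U_i$ we have $r=m_1+m_2+1$ and $M_i$ is tight. Outside $\U_1\cup\U_2$ both factors are tight, because $r\leq r_1+r_2$, and $\mu=0$ by part (v) of the lemma. So $M_2$ is tight off the set
$$
\T=\U_1\setminus\U_2=\{q\in\U_1:\mu(q)=0\},
$$
where the last equality is again part (v). From now on $P$, $\gamma$ and $Q$ refer to the factor $M_2$, and $\Z\subset\T$ is the set of Lemma \ref{uc} for $M_1$ and $\U_1$.

Every slice $M_1\times\{y\}$ meets $\U_2$. Otherwise Proposition \ref{factor}, applied to that slice with a point as second factor, would immerse $M_1$ into $\R^{n_1+m_1}$. We will prove that
\begin{equation}\label{goal}
Q(b,y)=Q(b',y)\quad\text{whenever }(b,y),(b',y)\in\U_2.
\end{equation}
Then Proposition \ref{factor} immerses $M_2$ into $\R^{n_2+m_2}$, which is the desired contradiction.

We first show that $M_1\times\{y\}$ misses $\Z$ for a dense set of $y$. Let $\{b_\nu\}$ be a dense sequence in $M_1$. By Lemma \ref{uc}, if the slice meets $\Z$, then $y$ belongs to one of the locally closed sets $\{y:(b_\nu,y)\in\Z\}$. By Baire's theorem it suffices to show that these have empty interior. If not, there is a compact ball $C\subset M_2$ for which
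$$
O=\{b\in M_1:\{b\}\times C\subset\Z\}
$$
is nonempty. The set $O$ is open by Lemma \ref{uc}. Since $\mu=0$ on $O\times C$, the Codazzi equation shows that
$$
\hat Q(W_1,W_2,W_3,W_4)=\<\alpha(W_1,W_2),\alpha(W_3,W_4)\>,\qquad W_a\in TM_2,
$$
is independent of $b$ on each component of $O$. Where $\mu=0$, the tensor $\hat Q$ determines $r_2$. So if $b$ is in the closure of a component, then $\{b\}\times C\subset\U_1$, and $b\in O$ because $\Z$ is closed in $\U_1$. Hence $O=M_1$. This is impossible, since every slice meets $\U_2$.

By continuity, it is enough to prove (\ref{goal}) when $M_1\times\{y\}$ misses $\Z$. By Lemma \ref{uc} and transversality, the two points are then joined in that slice by a smooth path $c$ that avoids $\T$. We claim that $Q\circ c$ has derivative zero at every $t_0$. If $c(t_0)\in\U_2$, this follows from Proposition \ref{factor}. Otherwise $c(t_0)\notin\U_1\cup\U_2$, and at this point $\mu=0$ and $\gamma(TM_2,\cdot\,)=0$. It suffices to show that
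\begin{equation}\label{last}
(\hat Q\circ c)'(t_0)=0\quad\text{and}\quad(\hat Q-Q)(c(t))=O(\epsilon^2),\qquad\epsilon=|t-t_0|.
\end{equation}

Let $X=c'(t_0)$. By (\ref{swap}), the tensor $\<\alpha(X,W_2),\alpha(W_3,W_4)\>$ is symmetric in $W_2,W_3,W_4$. We differentiate this identity along $W_1$, and use $\mu(c(t_0))=0$ and the Codazzi equation. We find that
$$
\<(\nabla_X\alpha)(W_1,W_2),\alpha(W_3,W_4)\>
$$
is symmetric in all four $W_a$. It vanishes by part (iv) of Lemma \ref{main}, and this is the first half of (\ref{last}).

For the second half, identify the normal spaces along $c$ by parallel transport. Let $\alpha_t$ and $\gamma_t$ be the restrictions of $\alpha$ and $\gamma$ at $c(t)$ to $T_yM_2\times T_yM_2$. Let $L_t\colon P(c(t_0))\to P(c(t))^\perp$ be the orthogonal projection. Then
$$
\gamma_t=L_t\alpha_{t_0}+O(\epsilon).
$$
The curvature tensor of $\gamma_t$ vanishes by part (i) of Lemma \ref{main}, that is, the four-tensor $\<\gamma_t,\gamma_t\>$ is symmetric. So $\<L_t^*L_t\alpha_{t_0},\alpha_{t_0}\>$ is symmetric up to an error $O(\epsilon\|L_t\|+\epsilon^2)$. By parts (i) and (iv) of the lemma, the only endomorphism $H$ of $P(c(t_0))$ for which $\<H\alpha_{t_0},\alpha_{t_0}\>$ is symmetric is $H=0$. Therefore
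$$
\|L_t\|^2=O(\epsilon\|L_t\|+\epsilon^2).
$$
It follows that $L_t$ and $\gamma_t$ are $O(\epsilon)$. Since $\hat Q-Q=\<\gamma_t,\gamma_t\>$, this proves (\ref{last}), and with it (\ref{goal}).\qed

\begin{corollary}
A product of two complete surfaces with curvature bounded above by a negative constant has no smooth isometric immersion into $\R^7$. The least dimension for a smooth isometric immersion of $\Hy^2\times\Hy^2$ is $8$. For $a,b\geq2$, the least dimension for a smooth isometric immersion of $\Hy^a\times\Hy^b$ with bounded second fundamental form is $2(a+b)$.
\end{corollary}

\proof The first two statements follow from Theorem \ref{smooth} and Proposition \ref{known}, as in Corollary \ref{hilbert}. Suppose that $\Hy^a\times\Hy^b$ is immersed into $\R^{2(a+b)-1}$ with bounded second fundamental form. The proof of Theorem \ref{smooth} then produces, through Proposition \ref{factor}, an immersion of one factor $\Hy^{n_i}$ into $\R^{2n_i-1}$ with bounded second fundamental form. This contradicts part (iii) of Proposition \ref{known}, while part (ii) provides the examples in $\R^{2(a+b)}$.\qed

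\begin{remark}
{\em We have not proved Corollary \ref{hilbert} for smooth immersions when $k\geq3$. In that case Theorem \ref{smooth} excludes $\R^{3k+1}$, and the dimensions from $3k+2$ to $4k-1$ are left undecided.}
\end{remark}

Other global results on immersions of Riemannian products, which concern the splitting of the immersion itself, are given in \cite{AM} and \cite{BDT}.

\begin{thebibliography}{99}

\bibitem{AM} S. Alexander and R. Maltz, \emph{Isometric immersions of Riemannian products in Euclidean space}, J. Differential Geom. 11 (1976), 47--57.

\bibitem{BDT} J. L. Barbosa, M. Dajczer and R. Tojeiro, \emph{Isometric immersions of Riemannian products revisited}, Comment. Math. Helv. 69 (1994), 281--290.

\bibitem{DOV} M. Dajczer, C.-R. Onti and Th. Vlachos, \emph{Isometric immersions with flat normal bundle between space forms}, arXiv:2008.03929.

\bibitem{DV} M. Dajczer and Th. Vlachos, \emph{Isometric immersions of warped products}, Proc. Amer. Math. Soc. 141 (2013), 1795--1803.

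\bibitem{E} N. V. Efimov, \emph{Generation of singularities on surfaces of negative curvature}, Mat. Sb. 64 (1964), 286--320.

\bibitem{G} F. Guimar\~aes, \emph{A proper real analytic isometric embedding of $\Hy^2$ into $\R^4$ and smooth isometric immersions of $\Hy^n$ into $\R^{2n}$}, arXiv:2612.45043.

\bibitem{GM} F. Guimar\~aes and B. Mendon\c{c}a, \emph{Conformal immersion of Riemannian products in low codimension}, arXiv:1811.05570.

\bibitem{M1} J. D. Moore, \emph{Isometric immersions of Riemannian products}, J. Differential Geom. 5 (1971), 159--168.

\bibitem{M2} J. D. Moore, \emph{Reducibility of isometric immersions}, Proc. Amer. Math. Soc. 34 (1972), 229--232.

\bibitem{M3} J. D. Moore, \emph{Isometric immersions of space forms in space forms}, Pacific J. Math. 40 (1972), 157--166.

\bibitem{M4} J. D. Moore, \emph{Submanifolds of constant positive curvature I}, Duke Math. J. 44 (1977), 449--484.

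\bibitem{M5} J. D. Moore, \emph{Submanifolds of constant negative curvature: a generalization of Hilbert's theorem}, arXiv:2512.00973.

\bibitem{O} T. Otsuki, \emph{On the existence of solutions of a system of quadratic equations and its geometrical application}, Proc. Japan Acad. 29 (1953), 99--100.

\end{thebibliography}

\end{document}
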